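\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\abs}[1]{\left|{#1}\right|}

\title{Ancestry labels by rounding the DFS counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $n$-node trees have an ancestry labeling scheme of size $\ceil{\lg n}+2\ceil{\lg\lg n}+3$.
This bound is due to Dahlgaard, Knudsen and Rotbart [ICALP 2015], who round interval lengths to a geometric scale and control the resulting overlaps and compounding errors by induction.
We instead run the classic DFS numbering, largest child last, and round the counter up to a multiple of a power of two on leaving each node.
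The intervals remain nested, so the scheme is correct for the same reason as the classic one.
The size bound follows from one observation: nodes that move the counter when rounding to the same power of two have disjoint subtrees.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{labeling scheme}, in the sense of Kannan, Naor and Rudich~\cite{KNR92}, spreads the description of a graph over its nodes. An \emph{encoder} gives each node a bit string, its label, and a \emph{decoder} must answer a query about two nodes from their labels alone. The \emph{size} of the scheme is the length of the longest label it uses. In the \emph{ancestry problem} the graph is a rooted tree with $n$ nodes, and the query asks whether one node is an ancestor of the other. Such queries arise in the indexing of XML documents, where shorter labels let more of the index stay in memory~\cite{AAKMR06}.

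The standard solution~\cite{KNR92}, called \textsc{Classic} in~\cite{DKR15}, numbers the nodes in depth-first order. The descendants of a node then form an interval, and the node stores both endpoints, using $2\ceil{\lg n}$ bits.\footnote{We write $\lg$ for the logarithm to base $2$.}

A sequence of works lowered this to $1.5\lg n+O(\lg\lg n)$~\cite{AKM01}, to $(1+o(1))\lg n$~\cite{TZ01}, to $\lg n+O(\sqrt{\lg n})$~\cite{AAKMR06}, and to $\lg n+4\lg\lg n+O(1)$~\cite{FK10} (see also~\cite{FK16}). The best bound we know of is $\ceil{\lg n}+2\ceil{\lg\lg n}+3$, by Dahlgaard, Knudsen and Rotbart~\cite{DKR15}, while $\lg n+\Omega(\lg\lg n)$ bits are necessary~\cite{ABR05}. For trees of depth $d$, size $\lg n+2\lg d+O(1)$ is possible~\cite{FK10depth}.

Interval techniques have also been applied to other queries on trees. Adjacency can be decided with $\lg n+O(1)$ bits~\cite{ADK15}, and routing with $\lg n+O((\lg\lg n)^2)$ bits~\cite{GJL21}. A recent preprint gives a matching lower bound for routing~\cite{Li26}.

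\subsection{Our contribution}

We give a simpler proof of the theorem of~\cite{DKR15}, with the same constants. The proof is self-contained and consists of two short lemmas.

The scheme of~\cite{DKR15} rounds the \emph{length} of each interval up to a number $\lfloor(1+\varepsilon)^j\rfloor$. The interval of a child may then stick out of that of its parent. The proof therefore tracks four values per node, establishes a correctness criterion for overlapping intervals, and bounds the compounding errors by an induction with two invariants. The shortest earlier version we know is that of Gawrychowski, Janczewski and {\L}opusza\'nski~\cite[Section~3.1]{GJL21}, stated with size $\lg n+O(\lg\lg n)$. It keeps the geometric rounding and the overlaps. It decomposes the tree into heavy paths, labels and shifts the subtrees hanging off each path, and solves a recurrence for the range they span.

We round the \emph{position} of the right endpoint instead, to a multiple of a power of two. A position that has been rounded once is unchanged by a second rounding to the same power, so a long chain of nodes pays only once. The intervals stay nested, and the total cost of rounding is a sum over disjoint subtrees. No overlap criterion, geometric scale, path decomposition or recurrence is needed. Nestedness also yields small universal posets as a by-product.

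Several ingredients are borrowed. Visiting the largest child last, keeping the left endpoint exact, and allowing a relative error of about $1/\lg n$ at the right endpoint all come from~\cite{DKR15}. Endpoints on a grid that coarsens with the subtree size, with slack adding up over the size classes, appear in Fraigniaud and Korman~\cite{FK10depth}. There both endpoints lie on the grid and a chain pays once per node, so the label size depends on the depth. Identifiers aligned to powers of two are used in~\cite{ADK15,GJL21}. Our count of disjoint subtrees is the one familiar from the analysis of ranks in union--find~\cite{Tar75}. What we add is the combination of these ideas into a scheme with a one-step analysis.

Section~\ref{sec:counter} describes the traversal and shows that its intervals determine ancestry. Section~\ref{sec:align} chooses the amount of rounding and gives the labels.

\subsection{Preliminaries}

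Let $[m]=\{0,\dots,m-1\}$. Throughout, $T$ is a tree with root $r$ and $n\ge2$ nodes. Every node counts as its own ancestor and descendant, and $T_u$ is the subtree formed by the descendants of $u$. We put
\[
  z=\ceil{\lg n}.
\]
Then $\ceil{\lg z}=\ceil{\lg\lg n}$, since for an integer $j\ge0$ we have $z\le 2^j$ iff $\lg n\le 2^j$. The decoder is not told $n$.

\section{Assigning intervals with one counter}\label{sec:counter}

Suppose that each node $u$ has been given an integer $k(u)\ge0$, its \emph{level}. We set a global counter $t$ to $0$ and call \textsc{Visit}$(r)$ from Algorithm~\ref{alg:visit}. This assigns to each node $u$ the half-open interval $I(u)=[a(u),b(u))$. When all levels are $0$, line~\ref{line:round} does nothing and we obtain the intervals of \textsc{Classic}.

\begin{algorithm}[ht]
\caption{Depth-first numbering with rounding. The counter $t$ is global.}
\label{alg:visit}
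\begin{algorithmic}[1]
\Procedure{Visit}{$u$}
  \State $a(u)\gets t$;\quad $t\gets t+1$ \label{line:enter}
  \For{each child $v$ of $u$, taking one with largest $\abs{T_v}$ last}
    \State \Call{Visit}{$v$}
  \EndFor
  \State round $t$ up to a multiple of $2^{k(u)}$ \label{line:round}
  \State $b(u)\gets t$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
A node $u$ is an ancestor of a node $v$ iff $a(v)\in I(u)$.
\end{lemma}

\begin{proof}
The counter never decreases, and it increases right after each value $a(v)$ is recorded. So $a(u)\le a(v)<b(u)$ holds exactly when $a(v)$ is recorded during \textsc{Visit}$(u)$, that is, when $v\in T_u$.
\end{proof}

\section{An alignment-based approach}\label{sec:align}

We now prove the main result.

\begin{theorem}[Dahlgaard, Knudsen and Rotbart~\cite{DKR15}]\label{thm:main}
Rooted trees with $n\ge 2$ nodes have an ancestry labeling scheme of size $\ceil{\lg n}+2\ceil{\lg\lg n}+3$.
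\end{theorem}

Let the level $k(u)$ be the smallest integer $k\ge0$ with $\abs{T_u}\le z\,2^{k+1}$. The level is a non-decreasing function of the subtree size, and $k(u)\in[z]$ because $\abs{T_u}\le 2^z$. Moreover,
\begin{equation}\label{eq:level}
  z\,(2^{k(u)}-1)<\abs{T_u}\le z\,2^{k(u)+1},
\end{equation}
where the first inequality is trivial if $k(u)=0$ and follows from minimality otherwise.

\begin{lemma}\label{lem:length}
Every node $u$ satisfies $b(u)-a(u)<2\abs{T_u}$.
\end{lemma}

\begin{proof}
During \textsc{Visit}$(u)$, line~\ref{line:enter} adds $\abs{T_u}$ to the counter in total. We show that line~\ref{line:round} adds less. Say that a node $v$ \emph{pads} if its execution of line~\ref{line:round} changes the counter. It then adds at most $2^{k(v)}-1<\abs{T_v}/z$, by~\eqref{eq:level}.

Suppose that $v$ has a proper descendant of the same level as $v$. The last child of $v$ has the largest subtree among the proper descendants of $v$, so it has this level too. That child leaves the counter at a multiple of $2^{k(v)}$, and so $v$ does not pad.

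Hence the padding nodes of any one level have pairwise disjoint subtrees, and those in $T_u$ together add less than $\abs{T_u}/z$. There are at most $z$ levels.
\end{proof}

It remains to write the intervals down.

\medskip\noindent
\textbf{Description of the encoder:}
Run \textsc{Visit}$(r)$ with the levels above. For each node $u$, let
\begin{equation}\label{eq:m}
  m(u)=\frac{b(u)}{2^{k(u)}}-\ceil{\frac{a(u)}{2^{k(u)}}}.
\end{equation}
This is a non-negative integer, since $b(u)$ is a multiple of $2^{k(u)}$ that exceeds $a(u)$. By Lemma~\ref{lem:length} and~\eqref{eq:level},
\[
  a(u)<b(r)<2n\le 2^{z+1},\qquad k(u)<z,\qquad m(u)<\frac{2\abs{T_u}}{2^{k(u)}}\le 4z .
\]
The label of $u$ lists $a(u)$, $k(u)$ and $m(u)$ in binary, in fields of exactly $z+1$, $\ceil{\lg z}$ and $\ceil{\lg z}+2$ bits. Its length is
\[
  z+2\ceil{\lg z}+3=\ceil{\lg n}+2\ceil{\lg\lg n}+3 .
\]

\medskip\noindent
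\textbf{Description of the decoder:}
The label length is strictly increasing in $z$, so it determines $z$ and hence the three fields. Given the labels of $u$ and $v$, the decoder solves~\eqref{eq:m} for $b(u)$ and reports that $u$ is an ancestor of $v$ iff $a(u)\le a(v)<b(u)$.

\medskip
The answer is correct by Lemma~\ref{lem:correct}, which completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The closing calculation of~\cite{DKR15} states the size in the slightly sharper form $\ceil{\lg n}+\ceil{2\lg\lg n}+3$. We get this by merging the last two fields. If $z\ge4$, then $k(u)\le z-3$, so the integer $4z\,k(u)+m(u)$ is less than $4z(z-2)<4(z-1)^2$. Storing it in one field gives labels of length $z+\ceil{2\lg(z-1)}+3$, and $z-1<\lg n$. If $z\le3$, then \textsc{Classic} uses $2z\le z+3$ bits. The length still determines $z$.
\end{remark}

We finish with the by-product of nestedness. A poset has \emph{tree-dimension} at most $d$ if it is the intersection of the ancestor relations of $d$ rooted forests on its elements. Fraigniaud and Korman~\cite{FK10,FK16} constructed universal posets for this class, of size $O(n^d\lg^{4d}n)$ for fixed $d$ as quoted in~\cite{DKR15}.

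\begin{corollary}
For $n\ge2$ and $d\ge1$, some poset with at most $(8n\ceil{\lg n}^2)^d$ elements contains every $n$-element poset of tree-dimension at most $d$ as an induced suborder.
\end{corollary}

\begin{proof}
Let $U$ be the set of intervals $[a,\,2^k(\lceil a/2^k\rceil+m))$ with $a\in[2n]$, $k\in[z]$ and $m\in[4z]$, ordered by reverse inclusion. Given an $n$-node forest, call \textsc{Visit} on its roots in turn without resetting the counter. Both lemmas hold with the same proofs, and the counter ends below $2n$, so every $I(u)$ belongs to $U$.

If $u$ is an ancestor of $v$, then \textsc{Visit}$(v)$ runs within \textsc{Visit}$(u)$, so $I(u)\supseteq I(v)$. The converse follows from Lemma~\ref{lem:correct}, as $a(v)\in I(v)$. Thus the forest is an induced suborder of $U$. Embedding one forest in each coordinate shows that $U^d$, ordered coordinatewise, is the required poset.
\end{proof}

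\end{document}
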